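# A short proof of Szpak's uniform tail asymptotics for semilinear waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szpak found the late-time profile of small radial solutions of $\Box u=u^p+O(|u|^{p+k})$ in three space dimensions, for $p>1+\sqrt2$, uniformly in timelike and null directions. We give a short, self-contained proof of his theorem. The radial Duhamel integral is an integral along an incoming light ray followed by an average along an outgoing one. One elementary inequality for each of these two operations gives both the a priori decay and the error bound. The resulting estimate is slightly stronger than the original.

## 1. Introduction

### Setting

Consider the problem
$$
\partial_t^2u-\Delta u=F(u)\quad\text{on }[0,\infty)\times\mathbb R^3,\qquad (u,\partial_tu)|_{t=0}=(\varepsilon f,\varepsilon g).\tag{1}
$$
The data $f\in C^3$ and $g\in C^2$ are radial and supported in $r\le R$, where we may take $R\ge1$. The function $F$ is continuous, and
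$$
F(s)=s^p+O(|s|^{p+k})\quad\text{as }s\to0,\qquad p>1+\sqrt2,\quad k>0.\tag{2}
$$
For non-integer $p$, the power $s^p$ means $|s|^{p-1}s$. By continuity, the bound in (2) holds uniformly for $|s|\le1$.

A *solution* is a continuous radial function satisfying Duhamel's formula for (1). This includes radial classical solutions. Existence is treated in Section 3.

We use the notation
$$
x=t-r,\qquad y=t+r,\qquad \langle s\rangle=1+|s|,\qquad w=\frac1{\langle y\rangle\langle x\rangle^{p-2}}\le1,
$$
and regard radial functions as functions of $(x,y)$ on the set $|x|\le y$. Formulas containing $1/r$ are extended to $r=0$ by continuity. Constants $C$ depend only on $F,p,k,f,g,R$.

Extend $f$ and $g$ evenly to $\mathbb R$. The free wave with data $(f,g)$ is
$$
u_0=\frac{h(x)-h(y)}r,\qquad h(s)=-\frac s2f(s)+\frac12\int_s^\infty\sigma g(\sigma)\,d\sigma.\tag{3}
$$
The function $h$ is $C^1$ and supported in $[-R,R]$. (In [1] the integral in $h$ is printed with a minus sign, which would give $\partial_tu_0|_{t=0}=-g$. We use the correct sign, as in [2].) Define the tail profile
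$$
W=\frac{A_p}r\left[\frac1{x^{p-2}}-\frac1{y^{p-2}}\right],\qquad A_p=\frac{2^{p-3}C_p}{p-2},\qquad C_p=\int_{\mathbb R}h(s)^p\,ds .
$$

### Previous results

The following is the main theorem of [1]. The norm $L^\infty_{p-1}$ used there is $\sup|\cdot|/w$.

**Theorem A (Szpak).** *Let $0<a<p(p-1)/(p+1)$ and*
$$
\lambda=\min\Big\{\frac{p(p-1)(1-a)+a((p-1)^2-2)}p,\ k(1+a),\ a\Big\}.
$$
*For all sufficiently small $\varepsilon>0$, the solution of (1) satisfies*
$$
|u-\varepsilon u_0-\varepsilon^pW|\le C\varepsilon^{p+\lambda}\,w\qquad\text{for }t-r>\varepsilon^{-a}.
$$

The proof in [1] adapts a scaling method of Lindblad [3]. It compares a rescaled solution with the solution of a wave equation whose source is a delta distribution on the light cone. It takes as input the decay estimate $|u|\le C\varepsilon w$, which goes back to John [4] and Asakura [5]. Szpak [6] gave a simple proof of the linear inequality behind that estimate.

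Earlier, Szpak, Bizoń, Chmaj and Rostworowski [2] had obtained the tail for $t\gg r$, analytic $F$ and integer $p\ge3$, using a convergent perturbation series. Later work includes finer asymptotics for the cubic equation [7], the general method of Luk and Oh for tails in odd space dimensions [8], and the expansions of Looi and Xiong for integer powers on asymptotically flat spacetimes [9]. The last two papers treat much more general geometries with much heavier tools. I know of no earlier proof of Theorem A in its full range other than that of [1].

### What is new

The main contribution is the proof in Section 2, which uses only Duhamel's formula and one-variable calculus. It gives the following estimate, which has no scaling parameter.

**Theorem B.** *There are $\varepsilon_0,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$, every solution of (1) satisfies*
$$
|u-\varepsilon u_0-\varepsilon^pW|\le C\varepsilon^p\left[\varepsilon^{p-1}+\Big(\frac{\varepsilon}{t-r}\Big)^k+\frac1{t-r}\right]w\qquad\text{for }t-r\ge2R.\tag{4}
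$$

**Theorem B implies Theorem A.** Fix any $a>0$, and take $\varepsilon$ so small that $\varepsilon^{-a}\ge2R$. For $t-r>\varepsilon^{-a}$, the bracket in (4) is at most $3\varepsilon^{\lambda_*}$, where
$$
\lambda_*=\min\{p-1,\ k(1+a),\ a\}.
$$
The first entry in the definition of $\lambda$ equals $p-1-a(p+1)/p$. Hence $\lambda_*\ge\lambda$. ∎

Thus the upper restriction on $a$ is unnecessary, and the exponent can be strictly larger. For example, $F(u)=u^3$ and $a=1$ give $\lambda=2/3$ and $\lambda_*=1$.

## 2. Proof of Theorem B

For radial functions the equation reads $4\partial_x\partial_y(ru)=rF(u)$. Integrating first in $x$ and then in $y$ gives the radial form of Duhamel's formula:
$$
u-\varepsilon u_0=\mathcal M\,\mathcal I\,F(u),\tag{5}
$$
where
$$
(\mathcal IG)(x,y)=\frac14\int_{-y}^{x}(y-\xi)\,G(\xi,y)\,d\xi,\qquad
(\mathcal M\phi)(x,y)=\frac1{2r}\int_{|x|}^{y}\phi(x,\eta)\,d\eta .
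$$
Both operators preserve inequalities, and $\mathcal M$ commutes with multiplication by functions of $x$.

For $x>0$, the operator $\mathcal M$ is the average over $[x,y]$. The tail profile is itself such an average:
$$
W=\mathcal M\big(2^{p-2}C_p\,y^{1-p}\big).\tag{6}
$$
It therefore suffices to compare the single integral $\mathcal IF(u)$ with $\varepsilon^p2^{p-2}C_p\,y^{1-p}$.

### Step 1. Two inequalities

We claim that
$$
\mathcal I(w^q)\le C\langle y\rangle^{1-q}\quad\text{for }q\ge p,\qquad\qquad
\mathcal M\big(\langle y\rangle^{1-p}\big)\le3w.\tag{7}
$$

For the first, the bounds $0\le y-\xi\le2y$ and $q\ge p$ give
$$
\mathcal I(w^q)\le\frac12\langle y\rangle^{1-q}\int_{\mathbb R}\langle\xi\rangle^{-p(p-2)}\,d\xi .
$$
The integral is finite because $p>1+\sqrt2$ implies $p(p-2)>1$.

For the second, put $\nu=p-2>1/3$ and $z=\langle x\rangle/\langle y\rangle\in(0,1]$. Then $1-z\le2r/\langle y\rangle$. Also $1-z^\nu\le\max(1,\nu)(1-z)$, which is trivial for $\nu\le1$ and is Bernoulli's inequality for $\nu>1$. Hence
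$$
\mathcal M\big(\langle y\rangle^{1-p}\big)=\frac{1-z^\nu}{2r\,\nu\,\langle x\rangle^{\nu}}\le\frac{3(1-z)}{2r\,\langle x\rangle^\nu}\le3w .
$$

### Step 2. Decay

We show that, for small $\varepsilon$,
$$
|u|+\varepsilon|u_0|\le C\varepsilon w,\qquad |u-\varepsilon u_0|\le C\varepsilon^pw.\tag{8}
$$

By (3), we have $|u_0|\le2\|h'\|_\infty$ and $r|u_0|\le2\|h\|_\infty$. Moreover $u_0$ vanishes unless $|x|\le R$, and there $\langle y\rangle\le1+R+2r$. So $|u_0|\le Bw$ for some constant $B>0$.

Let $N(Y)$ be the maximum of $|u|/w$ on the compact triangle $|x|\le y\le Y$. The function $N$ is continuous, and $N(0)\le B\varepsilon$. If $N(Y)\le1$, then (2) gives $|F(u)|\le CN(Y)^pw^p$ on this triangle. At a point of the triangle, the integrals in (5) involve only points of the triangle. Therefore (7) gives
$$
|u-\varepsilon u_0|\le KN(Y)^p\,w\qquad\text{for }y\le Y,\tag{9}
$$
with $K$ independent of $\varepsilon$ and $Y$.

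Take $\varepsilon$ so small that
$$
2B\varepsilon\le1,\qquad K(2B\varepsilon)^p<B\varepsilon.\tag{10}
$$
If $N(Y)=2B\varepsilon$ for some $Y$, then (9) gives $N(Y)\le B\varepsilon+K(2B\varepsilon)^p<2B\varepsilon$, a contradiction. By continuity, $N(Y)<2B\varepsilon$ for all $Y$. Together with (9), this proves (8).

### Step 3. The tail

By (2), (8) and the mean value theorem,
$$
|F(u)-\varepsilon^pu_0^p|\le|u^p-(\varepsilon u_0)^p|+C|u|^{p+k}\le C\varepsilon^{2p-1}w^p+C\varepsilon^{p+k}w^{p+k}.
$$
The first inequality in (7), with $q=p$ and $q=p+k$, now gives
$$
|\mathcal IF(u)-\varepsilon^p\,\mathcal I(u_0^p)|\le C\varepsilon^p\big[\varepsilon^{p-1}+\varepsilon^k\langle y\rangle^{-k}\big]\langle y\rangle^{1-p}.\tag{11}
$$

Let $y\ge x\ge2R$. Then $h(y)=0$, so $u_0(\xi,y)=2h(\xi)/(y-\xi)$. Since $[-y,x]$ contains the support of $h$,
$$
\mathcal I(u_0^p)=2^{p-2}\int_{-R}^{R}\frac{h(\xi)^p}{(y-\xi)^{p-1}}\,d\xi=2^{p-2}C_p\,y^{1-p}+O(y^{-p}).\tag{12}
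$$
The last step uses $|(y-\xi)^{1-p}-y^{1-p}|\le(p-1)R\,(y/2)^{-p}$ for $|\xi|\le R\le y/2$.

Combining (11) and (12), and using $x\le y\le\langle y\rangle\le2y$, we obtain
$$
\big|\mathcal IF(u)-\varepsilon^p2^{p-2}C_p\,y^{1-p}\big|\le C\varepsilon^p\Big[\varepsilon^{p-1}+\Big(\frac\varepsilon x\Big)^k+\frac1x\Big]\langle y\rangle^{1-p}
$$
for all $y\ge x\ge2R$. The bracket does not depend on $y$. Applying $\mathcal M$ and using (5), (6) and the second inequality in (7) gives (4). ∎

## 3. Existence of the solution

Theorem B applies to any solution. For completeness, we note that the same estimates also produce one. Suppose that (10) holds and that $F$ is Lipschitz on $[-1,1]$, with constant $\Lambda$. Put
$$
v_0=\varepsilon u_0,\qquad v_{n+1}=\varepsilon u_0+\mathcal M\mathcal IF(v_n).
$$
By induction, the estimate that gave (9) shows that $|v_n|\le2B\varepsilon w\le1$.

The operator $\mathcal M\mathcal I$ is the usual retarded solution operator, restricted to radial functions. It preserves continuity and maps $t^m/m!$ to $t^{m+2}/(m+2)!$. Hence
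$$
|v_{n+1}-v_n|\le2\Lambda^n\,\frac{t^{2n}}{(2n)!},
$$
and $v_n$ converges locally uniformly to a global solution. Any two solutions are bounded by $1$, by Step 2. Their difference therefore obeys the same bound for every $n$, so the solution is unique.

If $F\in C^2$, this solution is classical. Indeed, the standard local theory gives a unique $C^2$ solution for compactly supported data in $C^3\times C^2$, and this solution continues as long as it stays bounded [11, Chapter I]. Step 2 applies unchanged on each slab $0\le t\le T$ and supplies the bound. This regularity statement is not used in Section 2.

## 4. Comparison with earlier arguments

The individual ingredients have precedents. Step 1 condenses the radial computation in [6], and Step 2 is the usual argument with John's weight [4]. The exact integral in (12) occurs in the first nonlinear iterate computed in [2]. Writing a radial wave as an average along outgoing rays is familiar from Christodoulou's work [10].

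The simplification comes from extracting the asymptotics *before* taking that average.

**Compared with [1].** That proof imports the bounds (8) and Asakura's nonlinear estimate. It then rescales the solution, solves an equation with a distributional source, and controls four error terms by means of five lemmas. Here the rescaling, the distributions and the Hölder inequalities are not needed. Three of the four error terms are replaced by (11). The fourth, the convergence to the delta source, is replaced by the mean value theorem in (12). The imported decay bounds are proved in Steps 1 and 2.

**Compared with [2].** That paper sums a perturbation series, which requires analytic $F$. It also expands the full double integral for $t\gg r$, which loses uniformity towards null infinity. Here no series is needed. The only expansion is (12), a statement about a function of the single variable $y$. Uniformity from the axis to null infinity then follows because averaging preserves inequalities.
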